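\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\equi}{\ensuremath{\mathrm{EQUI}}}
\newcommand{\pf}{\ensuremath{\mathrm{PF}}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\title{Optimal Equi-Partition Strategies\\ for Non-Clairvoyant Scheduling with Speed-Up Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-clairvoyant scheduling of parallel jobs that pass through phases with unknown non-decreasing, sublinear speed-up curves. In 1997, Edmonds, Chinn, Brecht, and Deng placed the best deterministic competitive ratio for the total completion time of a batch of such jobs between $\e$ and $2+\sqrt3$. We close this gap by proving that Equi-partition is $\e$-competitive, even with weights and release dates. The proof prices the processor time of the optimal schedule by means of a Toeplitz operator, and the ratio is obtained from one of its eigenvalues. The same argument gives the exact deterministic ratio $\nu/(\nu-1+\e^{-\nu})$ for strategies with $\nu$ times as many processors as the optimum, and the exact ratio for strategies that reallocate at most $\log_b n$ times. Finally, we show that Proportional Fairness is $\e$-competitive on polymatroids with release dates and speed-up curves. Even for ordinary jobs on identical or related machines, this improves on the known bound of~$3$.
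\end{abstract}

\section{Introduction}

Dividing the processors of a parallel computer among competing jobs is a basic task of every scheduler. Given $n$ jobs with weights $w_1,\dots,w_n$, one wants an allocation over time that minimizes $\sum_j w_jC_j$, where $C_j$ is the completion time of job~$j$. For a \emph{batch} of unit-weight jobs, all present at time~$0$, this amounts to minimizing the mean response time. If all jobs parallelize perfectly, the processors behave like one machine, and Smith's rule~\cite{Smi56} is optimal.

A scheduler rarely knows how long a job will run. Motwani, Phillips, and Torng~\cite{MPT94} showed that for a batch on one machine this \emph{non-clairvoyance} costs exactly a factor of~$2$, which round-robin achieves. Parallel programs add a second source of uncertainty. They go through phases, some of which profit from additional processors while others do not, and the scheduler cannot tell these apart. Edmonds, Chinn, Brecht, and Deng~\cite{ECBD03} modeled this by giving each phase a hidden non-decreasing, sublinear \emph{speed-up curve}. This has become a standard model of parallel jobs in online scheduling~\cite{Edm00,RS07,EP12}.

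The counterpart of round-robin in this model is \emph{Equi-partition} (\equi)~\cite{TG89}, which splits the processors evenly among the unfinished jobs. It may waste most of the machine on jobs that cannot use it. Nevertheless, the main theorem of~\cite{ECBD03}, first presented in 1997, states that \equi{} is $(2+\sqrt3)$-competitive for batches. The same work shows that no deterministic non-clairvoyant strategy is better than $\e$-competitive. As far as we know, neither bound has been improved since. Both the competitive ratio of \equi{} and the best possible ratio were thus only known to lie between $2.718$ and $3.733$.

\paragraph{Our Contribution.}
We show that both ratios equal~$\e$. The analysis is tight for every \emph{capacity} $\nu>0$, meaning that the strategy has $\nu$ times as many processors as the optimum. All our results are expressed through the function
\[
 \rho(\nu)\coloneqq\frac{\nu}{\nu-1+\e^{-\nu}},\qquad\text{which satisfies }\rho(1)=\e .
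\]
We first extend the lower bound of~\cite{ECBD03}, which is the case $\nu=1$, to all capacities.

\begin{restatable*}{theorem}{LowerBound}\label{thm:lb}
For every $\nu>0$, every deterministic non-clairvoyant strategy with capacity~$\nu$ has competitive ratio at least $\rho(\nu)$, even on batches of unit-weight jobs.
\end{restatable*}

Our main result is the matching upper bound. For weighted jobs, \equi{} divides the processors in proportion to the weights.

\begin{restatable*}{theorem}{MainTheorem}\label{thm:main}
\equi{} is $\e$-competitive for minimizing $\sum_j w_jC_j$ for jobs with release dates and arbitrary non-decreasing, sublinear speed-up curves. More generally, with capacity $\nu>0$ it is $\rho(\nu)$-competitive.
\end{restatable*}

Our analysis resembles one that J\"ager, Sagnol, Schmidt genannt Waldschmidt, and Warode~\cite{JSSW} used for kill-and-restart scheduling on one machine. They group the jobs into geometric classes. After a change of variables, the interaction of two classes depends only on the difference of their indices, so that the competitive ratio comes from an eigenvalue of a Toeplitz matrix. We instead group the points in time by the unfinished weight in the schedule of \equi. Each group contributes to a price that the optimum is charged for processor time. Our change of variables is to pass to the \emph{inverse} of the price curve, where we add up the contributions. The result is a Toeplitz operator on a logarithmic scale, and the total price equals an eigenvalue times the cost of \equi{} (Lemma~\ref{lem:eigenvalue}). Unlike in~\cite{JSSW}, the kernel is ours to choose, and we take it from the lower-bound instance. The main new step is to show that the resulting prices are high enough for every sequence of phases (Lemma~\ref{lem:job}).

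Moving processors between jobs is expensive, which led Edmonds et al.\ to also consider strategies with logarithmically many reallocations. For $b>1$, let $\equi_b$ be the variant that reallocates only when the unfinished weight has dropped by another factor of~$b$. We show that it makes the best possible use of its reallocations.

\begin{restatable*}{theorem}{Reallocations}\label{thm:realloc}
Let $b>1$. The strategy $\equi_b$ is $\rho(1/b)$-competitive on batches, and it reallocates at most $\log_b n$ times on batches of $n$ unit-weight jobs. No deterministic non-clairvoyant strategy that obeys this limit has a smaller competitive ratio. For $b=2$ the ratio is $1/(2\e^{-1/2}-1)<4.694$.
\end{restatable*}

Lastly, we allow heterogeneous resources, described by a polytope of feasible allocations. There, the role of \equi{} is played by Proportional Fairness (\pf).

\begin{restatable*}{theorem}{Polytopes}\label{thm:pf}
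On every packing polytope with a submodular support function, and in particular on every polymatroid, \pf{} is $\e$-competitive for minimizing $\sum_j w_jC_j$ for jobs with release dates and arbitrary non-decreasing, sublinear speed-up curves.
\end{restatable*}

This is new already for jobs without speed-up curves. For preemptive scheduling with release dates on identical machines, on related machines, and with restricted assignment, it lowers the recent bound of~$3$ due to J\"ager, Lindermayr, and Zondervan~\cite{JLZ26} to~$\e$.

\paragraph{Related Work.}
\subparagraph{Speed-up curves.}
If every job has a fixed and known degree of parallelism, no processor needs to be wasted, and variants of \equi{} are $2$-competitive on batches~\cite{DGBL00,BBEM12}. Vaze~\cite{Vaz22} analyzes a variant that knows the current phase of each job. In the model with hidden phases, Robert and Schabanel~\cite{RS07} study the makespan and the completion times of sets of jobs. For the total flow time with release dates, constant ratios require resource augmentation. Edmonds~\cite{Edm00} showed that speed $2+\varepsilon$ suffices for \equi, and Edmonds and Pruhs~\cite{EP12} reached speed $1+\varepsilon$ with another strategy.

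\subparagraph{Machine and polytope scheduling.}
On one machine, weighted round-robin is $2$-competitive on batches~\cite{KC03}. With release dates its ratio is at least $2.19$~\cite{JLM25}, while a different rule remains $2$-competitive~\cite{JSSW}. Im, Kulkarni, and Munagala~\cite{IKM18} introduced polytope scheduling and proved that \pf{} is constant-competitive. The constant was reduced to $27$ in~\cite{JLM25} and to $4$ in~\cite{JLZ26}. For a class of polytopes that contains ours as well as unrelated machines, \cite{JLZ26} proves a ratio of $2$ for batches and of $3$ with release dates. Polytope scheduling can express one known concave speed-up curve per job, but not curves that are hidden and change.

\subparagraph{Related techniques.}
Charging the optimum for resources is a form of dual fitting, as used in~\cite{AGK12,IKM18}. The tight analyses in~\cite{DGBL00,JLM25,JLZ26} cut the schedule at the completion times, and the latter two use that the optimal cost is superadditive over the pieces. Superadditivity fails for speed-up curves. Let job $j\in\{1,\dots,n\}$ consist of a sequential phase of length $j/n$ followed by parallel work~$1/n$. Then the first phases alone, the second phases alone, and the whole instance each have optimal cost $n/2+O(1)$. We therefore combine the prices of the pieces rather than their optimal costs.

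\section{Preliminaries}\label{sec:prelim}

An instance consists of jobs $j\in[n]\coloneqq\{1,\dots,n\}$. Job~$j$ has a weight $w_j>0$, a release date $r_j\ge0$, and a finite non-empty sequence of \emph{phases}. The instance is a \emph{batch} if all $r_j$ are~$0$. A phase has a positive amount of work and a \emph{speed-up curve} $\Gamma\colon\R_{\ge0}\to\R_{\ge0}$. We require that $\Gamma$ is non-decreasing and that $\Gamma(y)/y$ is positive and non-increasing for $y>0$. Consequently,
\begin{equation}\label{eq:sublinear}
 \Gamma(y)\le\max\{1,y/x\}\cdot\Gamma(x)\qquad\text{for all }x>0,\ y\ge0 .
\end{equation}
As in~\cite{Edm00,RS07}, a phase is \emph{parallel} if $\Gamma(y)=y$ and \emph{sequential} if $\Gamma(y)=1$ for all $y\ge0$.

A \emph{schedule with capacity $\nu$} consists of measurable allocations $x_j\colon\R_{\ge0}\to\R_{\ge0}$ with $\sum_j x_j(t)\le\nu$ for all~$t$. From time $r_j$ on, job~$j$ works through its phases in order. It progresses at rate $\Gamma(x_j(t))$, where $\Gamma$ belongs to its current phase, and $C_j$ is the time at which its last phase ends. The \emph{cost} of the schedule is $\sum_jw_jC_j$. Unless stated otherwise, the capacity is normalized to~$1$. We write $\opt$ for the infimum of the costs of all schedules with capacity~$1$.

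A deterministic strategy is \emph{non-clairvoyant} if its allocation at time~$t$ depends only on the weights and release dates of the jobs released so far and on the completions that have occurred so far. We denote its cost by $\alg$. It is \emph{$c$-competitive} if $\alg\le c\cdot\opt$ on all instances, and its \emph{competitive ratio} is the infimum of such~$c$.

For the schedule of a strategy, let $A(t)\coloneqq\{j\mid r_j\le t<C_j\}$ be the set of available jobs. Let $U(t)\coloneqq\{j\mid t<C_j\}$ be the set of unfinished jobs, including those not yet released. We write $w(U)\coloneqq\sum_{j\in U}w_j$ and $W(t)\coloneqq w(U(t))$. The function $W$ is non-increasing, and
\begin{equation}\label{eq:area}
 \alg=\int_0^\infty W(t)\dd t .
\end{equation}

\paragraph{Comparing Two Executions of a Job.}
All step functions in this paper are right-continuous and have finitely many pieces. A \emph{profile} is a non-increasing step function $\lambda\colon[0,H)\to\R_{>0}$ with $0<H<\infty$. It will bound the weight that competes for one unit of capacity. We use $t$ for times in the schedule of the strategy and $s$ for times in a reference schedule. The two are linked by the map that matches points of equal progress, which also underlies the reductions in~\cite{Edm00,RS07}.

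\begin{lemma}\label{lem:timechange}
Let $\lambda$ be a profile on $[0,H)$, and consider a job with weight~$w$ and release date~$r$. Suppose that it completes at time $C\le H$ under a step function~$x$ with $x(t)\ge w/\lambda(t)$ for all $t\in[r,C)$, and at time $C^*<\infty$ under a bounded measurable allocation~$y$. Then there is a non-decreasing Lipschitz function $\varphi\colon[0,C^*]\to[0,C]$ with $\varphi(0)=0$, $\varphi(C^*)=C$, $\varphi(s)<C$ for $s<C^*$, and
\[
 \varphi'(s)\le1+\frac{y(s)}{w}\,\lambda(\varphi(s))\qquad\text{for almost all }s .
\]
\end{lemma}
\begin{proof}
Let $p$ be the total work of the job, and let $Y(t)$ and $Y^*(s)$ be the work done by time~$t$ under~$x$ and by time~$s$ under~$y$. Since $x$ is a positive step function on $[r,C)$, the map $Y\colon[r,C]\to[0,p]$ is a piecewise linear bijection with positive slopes. The map $Y^*$ is non-decreasing and Lipschitz. Put $\varphi(s)\coloneqq s$ for $s\le r$ and $\varphi(s)\coloneqq Y^{-1}(Y^*(s))$ for $r\le s\le C^*$. Only the bound on $\varphi'$ for $s>r$ needs an argument. The job is in the same phase at time~$s$ under~$y$ as at time $\varphi(s)$ under~$x$. Let $\Gamma$ be the curve of this phase. Taking right derivatives and using~\eqref{eq:sublinear}, we obtain for almost all $s\in(r,C^*)$
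\[
 \varphi'(s)=\frac{\Gamma(y(s))}{\Gamma(x(\varphi(s)))}\le1+\frac{y(s)}{x(\varphi(s))}\le1+\frac{y(s)}{w}\,\lambda(\varphi(s)).\qedhere
\]
\end{proof}

\section{Lower Bound for Deterministic Strategies}\label{sec:lb}

The idea of the construction comes from~\cite{ECBD03}. Every job starts with a sequential phase and ends with a parallel one. The sequential phases are staggered so that the optimum can run each parallel phase almost as soon as it begins. We state the construction for an arbitrary given allocation, since we need it again in Section~\ref{sec:realloc}.

\begin{lemma}\label{lem:adversary}
For all $\nu,\varepsilon>0$ there is an $n_0$ with the following property. Let $n\ge n_0$, and let $x_1,\dots,x_n\colon[0,1)\to\R_{\ge0}$ be measurable with $\sum_jx_j(t)\le\nu$ for all~$t$. Then there is a batch of $n$ unit-weight jobs such that no job~$j$ completes before time~$1$ under~$x_j$, and
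\[
 \opt\le n\Bigl(\frac1{\rho(\nu)}+\varepsilon\Bigr).
\]
\end{lemma}
\begin{proof}
Fix $K\in\N$, and let $s_k\coloneqq1-\e^{-\nu k/K}$ for $k=0,\dots,K$. Then
\begin{equation}\label{eq:grid}
 \frac\nu K(1-s_k)\le s_k-s_{k-1}\le\frac\nu K
 \qquad\text{and}\qquad
 \frac1K\sum_{k=1}^Ks_k\le\int_0^1(1-\e^{-\nu q})\dd q+\frac1K=\frac1{\rho(\nu)}+\frac1K .
\end{equation}
Call $j$ \emph{large} if $\int_0^1x_j(t)\dd t>\nu/\sqrt n$, and \emph{small} otherwise. There are at most $\sqrt n$ large jobs, and each of them consists of one sequential phase of length~$1$. Each small job~$j$ draws a class $k(j)\in[K]$ independently and uniformly. It consists of a sequential phase of length $s_{k(j)}$, followed by a parallel phase with work $p_{j,k(j)}+n^{-2}$, where $p_{j,k}\coloneqq\int_{s_k}^1x_j(t)\dd t$. For every outcome, no job completes before time~$1$ under the given allocation.

Let $L_k$ be the sum of $p_{j,k}$ over the small jobs~$j$ of class~$k$. By~\eqref{eq:grid} and independence,
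\[
 \E[L_k]\le\frac\nu K(1-s_k)\le s_k-s_{k-1}
 \qquad\text{and}\qquad
 \operatorname{Var}[L_k]\le\sum_{j\text{ small}}p_{j,k}^2\le\frac{\nu^2}{\sqrt n}.
\]
Hence $Z\coloneqq\sum_{k=1}^K\lvert L_k-\E[L_k]\rvert$ satisfies $\E[Z]\le K\nu n^{-1/4}$.

Consider the schedule that runs the parallel phases one at a time with the full capacity~$1$, ordered by class and each as early as possible. The additional amounts $n^{-2}$ sum to at most~$1/n$. So all jobs of class~$k$ are completed by time
\[
 \max_{1\le i\le k}\Bigl(s_i+\sum_{\ell=i}^kL_\ell\Bigr)+\frac1n
 \le\max_{1\le i\le k}\bigl(s_i+s_k-s_{i-1}\bigr)+Z+\frac1n
 \le s_k+\frac\nu K+Z+\frac1n .
\]
Summing over the jobs and taking expectations gives
\[
 \frac{\E[\opt]}{n}\le\frac1{\rho(\nu)}+\frac{1+\nu}{K}+\frac{K\nu}{n^{1/4}}+\frac1n+\frac1{\sqrt n}.
\]
If first $K$ and then $n_0$ are chosen large enough, this is at most $1/\rho(\nu)+\varepsilon$. Some outcome is at least as good as the expectation.
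\end{proof}

\LowerBound
\begin{proof}
Let $x_1,\dots,x_n$ be the allocations that the strategy chooses on $[0,1)$ for a batch of $n\ge n_0$ unit-weight jobs if no job completes. On the instance from Lemma~\ref{lem:adversary} it chooses the same allocations, so $\alg\ge n$. The claim follows with $\varepsilon\to0$.
\end{proof}

\section{The Equi-Partition Strategy}\label{sec:equi}

With capacity~$\nu$, the strategy \equi{} assigns
\[
 x_j(t)\coloneqq\frac{\nu\,w_j}{w(A(t))}\qquad\text{to every job }j\in A(t).
\]
To analyze it, we let a reference schedule buy capacity at time~$s$ for a unit price $\beta(s)$. We need prices with two properties. Buying the whole machine forever must be cheap compared with $\alg$. On the other hand, a job must be unable to finish much earlier than under \equi{} without paying a lot. Lemmas~\ref{lem:eigenvalue} and~\ref{lem:job} establish these two properties, and Lemma~\ref{lem:combine} combines them.

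\subsection{Prices from a Toeplitz Operator}\label{sec:prices}

Fix a parameter $a\in(0,1)$, and define the kernel
\[
 \sigma(z)\coloneqq\begin{cases}\dfrac{a-z}{1-z}&\text{if }0\le z\le a,\\[2mm] 0&\text{if }z>a.\end{cases}
\]
It is continuous and non-increasing, and it maps $[0,a]$ bijectively to itself with $\sigma(\sigma(z))=z$. Moreover,
\begin{equation}\label{eq:mu}
 \mu\coloneqq\int_0^\infty\sigma(z)\dd z=\int_0^a\Bigl(1-\frac{1-a}{1-z}\Bigr)\dd z=a+(1-a)\ln(1-a).
\end{equation}
The kernel is suggested by Section~\ref{sec:lb}. Suppose that a unit-weight job receives one unit of capacity during $[0,1)$ and consists of a sequential phase of length $s\le a$ followed by parallel work $1-s$. If the reference schedule runs the parallel phase in an instant at time~$s$ and at unit price $\sigma(s)$, then completion time and payment add up to $s+\sigma(s)(1-s)=a$, regardless of~$s$.

For a profile~$\lambda$ on $[0,H)$, we superpose scaled copies of the kernel. For $\pi,s\ge0$ let
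\begin{equation}\label{eq:prices}
 S(\pi)\coloneqq\int_0^H\sigma\Bigl(\frac{\pi}{\lambda(t)}\Bigr)\dd t
 \qquad\text{and}\qquad
 \beta(s)\coloneqq\min\{\pi\ge0\mid S(\pi)\le s\}.
\end{equation}
We call $\beta$ the \emph{price curve} of~$\lambda$. Thus $S(\pi)$ is the time at which the price has fallen to~$\pi$. The function $S$ is continuous and non-increasing, and it vanishes for $\pi\ge a\lambda(0)$. Hence $\beta$ is well defined, non-increasing, and bounded by $a\lambda(0)$, and we have
\begin{equation}\label{eq:inverse}
 S(\beta(s))\le s\qquad\text{and}\qquad \beta(s)>\pi\iff S(\pi)>s .
\end{equation}

To see the Toeplitz structure, suppose that $\lambda$ takes only values $b^k$ with $k\in\mathbb Z$ for some $b>1$, the value $b^k$ for a total time of~$\Delta_k$. Then $S(b^i)=\sum_k\sigma(b^{i-k})\Delta_k$. The Toeplitz matrix $(\sigma(b^{i-k}))_{i,k\in\mathbb Z}$ has the left eigenvector $(b^i)_{i\in\mathbb Z}$ with eigenvalue $\sum_db^d\sigma(b^d)$. Therefore $\sum_ib^iS(b^i)$ is a fixed multiple of $\sum_kb^k\Delta_k=\int_0^H\lambda(t)\dd t$, however the time is distributed over the scales. The next lemma is the continuous form of this identity, with eigenvalue~$\mu$.

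\begin{lemma}\label{lem:eigenvalue}
The price curve of every profile~$\lambda$ satisfies $\int_0^\infty\beta(s)\dd s=\mu\int_0^H\lambda(t)\dd t$.
\end{lemma}
\begin{proof}
By~\eqref{eq:inverse}, Tonelli's theorem, and the substitution $\pi=\lambda(t)z$,
\[
 \int_0^\infty\beta(s)\dd s=\int_0^\infty S(\pi)\dd\pi
 =\int_0^H\int_0^\infty\sigma\Bigl(\frac\pi{\lambda(t)}\Bigr)\dd\pi\dd t
 =\mu\int_0^H\lambda(t)\dd t.\qedhere
\]
\end{proof}

\subsection{Tight Analysis of Equi-Partition}

A job with many phases can buy capacity at many different prices, and what it gains from a purchase depends on the value of~$\lambda$ at the corresponding time in the schedule of the strategy. We show that it still cannot do better than the two-phase job that motivated the kernel.

\begin{lemma}\label{lem:job}
In the situation of Lemma~\ref{lem:timechange}, let $\beta$ be the price curve of~$\lambda$. Then
\[
 w\,C^*+\int_0^{C^*}\beta(s)\,y(s)\dd s\ \ge\ a\,w\,C .
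\]
\end{lemma}
\begin{proof}
Let $\varphi$ be as in Lemma~\ref{lem:timechange}. For $s\in[0,C^*)$ put
\[
 v(s)\coloneqq\frac{y(s)}{w}\qquad\text{and}\qquad z(s)\coloneqq\frac{\beta(s)}{\lambda(\varphi(s))}.
\]

\emph{Step 1: the lead.}
At time~$s$, the reference schedule is $\varphi(s)-s$ time units ahead of the strategy. We keep only the part of this lead that is never lost again, namely
\[
 u(s)\coloneqq\max\Bigl\{0,\ \min_{s\le s'\le C^*}\bigl(\varphi(s')-s'\bigr)\Bigr\}.
\]
By Lemma~\ref{lem:timechange} and Lemma~\ref{lem:minimum} in the appendix, $u$ is non-decreasing and Lipschitz, and
\begin{equation}\label{eq:lead}
 u(0)=0,\qquad u(C^*)\ge C-C^*,\qquad u'(s)\le v(s)\,\lambda(\varphi(s))\ \text{ for almost all }s .
\end{equation}

\emph{Step 2: an auxiliary clock.}
The function
\[
 g(z)\coloneqq1-\sigma(z)=\frac{1-a}{1-\min\{z,a\}}
\]
is non-decreasing with values in $[1-a,1]$. For $s\ge0$ and $\theta\in[0,H]$ let
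\[
 G(s,\theta)\coloneqq\int_0^\theta g\Bigl(\frac{\beta(s)}{\lambda(t)}\Bigr)\dd t .
\]
Then $G$ is non-increasing in~$s$. It is continuous and strictly increasing in~$\theta$, with $G(s,0)=0$. By~\eqref{eq:prices} and~\eqref{eq:inverse}, we have $G(s,\theta)\ge\theta-S(\beta(s))\ge\theta-s$. In particular,
\[
 G(s,\varphi(s))\ge\max\{0,\varphi(s)-s\}\ge u(s)\ge0 .
\]
For every $s\in[0,C^*]$ there is therefore a unique number $\tau(s)$ with
\begin{equation}\label{eq:clock}
 G(s,\tau(s))=u(s)\qquad\text{and}\qquad0\le\tau(s)\le\varphi(s).
\end{equation}

\emph{Step 3: gaining lead advances the clock.}
Let $0\le s_1<s_2\le C^*$. Then
\[
 G(s_2,\tau(s_1))\le G(s_1,\tau(s_1))=u(s_1)\le u(s_2)=G(s_2,\tau(s_2)),
\]
so $\tau$ is non-decreasing. Now let $s_2<C^*$. For all $t\le\tau(s_2)\le\varphi(s_2)$ we have $\lambda(t)\ge\lambda(\varphi(s_2))$ and thus $\beta(s_2)/\lambda(t)\le z(s_2)$. Together with the previous display, this yields
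\[
 u(s_2)-u(s_1)\le G(s_2,\tau(s_2))-G(s_2,\tau(s_1))
 =\int_{\tau(s_1)}^{\tau(s_2)}g\Bigl(\frac{\beta(s_2)}{\lambda(t)}\Bigr)\dd t
 \le\bigl(\tau(s_2)-\tau(s_1)\bigr)\,g(z(s_2)).
\]
The monotone functions $u$ and $\tau$ are differentiable almost everywhere. Dividing by $s_2-s_1$ and letting $s_1\uparrow s_2$, we obtain
\begin{equation}\label{eq:speed}
 u'(s)\le g(z(s))\,\tau'(s)\qquad\text{for almost all }s .
\end{equation}

\emph{Step 4: integration.}
By~\eqref{eq:lead}, we have $\beta v\ge zu'\ge\min\{z,a\}\,u'$ almost everywhere. With~\eqref{eq:speed} it follows that
\[
 u'-\beta v\le\bigl(1-\min\{z,a\}\bigr)u'=(1-a)\frac{u'}{g(z)}\le(1-a)\,\tau'
\]
almost everywhere. Since $u$ is Lipschitz, $\int_0^{C^*}u'(s)\dd s=u(C^*)\ge C-C^*$. Since $\tau$ is non-negative and non-decreasing, $\int_0^{C^*}\tau'(s)\dd s\le\tau(C^*)$, and $\tau(C^*)\le\varphi(C^*)=C$ by~\eqref{eq:clock}. Hence
\[
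 C-C^*-\int_0^{C^*}\beta(s)\,v(s)\dd s\le(1-a)\,C .
\]
Rearranging and multiplying by~$w$ proves the lemma.
\end{proof}

We now sum over the jobs and choose~$a$. The resulting statement applies to any strategy that gives each job a large enough share.

\begin{lemma}\label{lem:combine}
Let $\nu>0$. Consider a schedule of cost $\alg$ whose allocations $x_j$ are step functions, and let $H\coloneqq\max_jC_j<\infty$. Suppose that there is a profile~$\lambda$ on $[0,H)$ with
\[
 x_j(t)\ge\frac{w_j}{\lambda(t)}\quad\text{for all }t\text{ and all }j\in A(t),
 \qquad\text{and}\qquad
 \int_0^H\lambda(t)\dd t\le\frac{\alg}{\nu}.
\]
Then $\alg\le\rho(\nu)\cdot\opt$.
\end{lemma}
\begin{proof}
Consider any schedule with capacity~$1$, allocations~$y_j$, and finite completion times~$C_j^*$. We apply Lemma~\ref{lem:job} to every job. Using $\sum_jy_j(s)\le1$ and Lemma~\ref{lem:eigenvalue}, we get
\[
 a\cdot\alg\le\sum_jw_jC_j^*+\int_0^\infty\beta(s)\dd s\le\sum_jw_jC_j^*+\frac\mu\nu\cdot\alg .
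\]
Thus $\opt\ge(a-\mu/\nu)\,\alg$. For $a\coloneqq1-\e^{-\nu}$, equation~\eqref{eq:mu} gives $\mu=1-\e^{-\nu}-\nu\e^{-\nu}$, so that
\begin{equation}\label{eq:choice}
 a-\frac\mu\nu=1-\frac{1-\e^{-\nu}}{\nu}=\frac1{\rho(\nu)}.\qedhere
\end{equation}
\end{proof}

\MainTheorem
\begin{proof}
\equi{} completes every job, and its allocations change only at release dates and completion times. The function $\lambda(t)\coloneqq W(t)/\nu$ is a profile on $[0,\max_jC_j)$. Since $A(t)\subseteq U(t)$, every job $j\in A(t)$ receives $\nu w_j/w(A(t))\ge w_j/\lambda(t)$. By~\eqref{eq:area}, the integral of~$\lambda$ is $\alg/\nu$. So Lemma~\ref{lem:combine} applies.
\end{proof}

\section{Extensions of Equi-Partition for Limited Reallocations and Heterogeneous Machines}

The analysis uses \equi{} only through a lower bound on the share of each job. In this section we exploit this twice. First we round the profile, and then we give every job a profile of its own.

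\subsection{Limited Reallocations}\label{sec:realloc}

Here we consider batches and strategies with capacity~$1$ whose allocations are step functions. A \emph{reallocation} is a time $t>0$ at which the allocation of some job~$j$ with $C_j>t$ changes. The processors of a completed job thus stay idle until the next reallocation. For $b>1$, the strategy $\equi_b$ rounds the unfinished weight up to
\[
 \lambda(t)\coloneqq W(0)\cdot b^{-\lfloor\log_b(W(0)/W(t))\rfloor}
\]
and assigns $w_j/\lambda(t)$ to every unfinished job~$j$. For $b=2$ and unit weights, it reallocates whenever the number of jobs has halved, an idea from~\cite{ECBD03}.

\Reallocations
\begin{proof}
While jobs remain, we have $W(t)\le\lambda(t)<b\,W(t)$. The first inequality shows that the allocation is feasible. By the second one and~\eqref{eq:area}, Lemma~\ref{lem:combine} applies with $\nu=1/b$. For unit weights, each reallocation increases the integer $\lfloor\log_b(n/W(t))\rfloor$, which starts at~$0$ and never exceeds $\log_bn$.

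For the lower bound, consider a deterministic non-clairvoyant strategy that reallocates at most $\log_bn$ times on every batch of $n$ unit-weight jobs. Fix $c\in(1,b)$ and $\varepsilon\in(0,1)$, and let $n_0\ge1$ be given by Lemma~\ref{lem:adversary} for $\nu=1/c$. Put $K\coloneqq\lfloor\log_bn\rfloor+1$, $m_0\coloneqq n$, and $m_i\coloneqq\lfloor m_{i-1}/c\rfloor$ for $i\in[K]$. Then
\[
 m_K\ge\frac n{c^K}-\frac c{c-1}\ge\frac{n^{1-\log_bc}}{c}-\frac c{c-1},
\]
so we can choose $n$ with $m_K\ge n_0$. Let $T_i\coloneqq(n/\varepsilon)^i$ for $i\in[K+1]$.

We first build a batch $I$ of $n$ sequential jobs by following the strategy. For $i=1,\dots,K$, there are $m_{i-1}$ unfinished jobs just before time~$T_i$. Let $J_i$ consist of $m_i$ of them that have the smallest allocations at that moment. The others are given length~$T_i$, so they complete at time~$T_i$. The jobs in $J_K$ are given length $T_{K+1}$. The strategy reallocates fewer than $K$ times on~$I$. Hence there is an $i\in[K]$ such that $[T_i,T_{i+1})$ contains no reallocation. Throughout this interval, the jobs in $J_i$ together receive at most $m_i/m_{i-1}\le1/c$.

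Let $D\coloneqq T_{i+1}-T_i$, and apply Lemma~\ref{lem:adversary} to the $m_i\ge n_0$ functions $t\mapsto x_j(T_i+Dt)$ with $j\in J_i$. We obtain an instance $I'$ from~$I$ as follows. Each $j\in J_i$ is replaced by a sequential phase of length~$T_i$, followed by the phases given by the lemma with their work multiplied by~$D$. Under the allocations~$x_j$, none of these jobs completes before $T_{i+1}$. So the strategy acts on $I'$ as on~$I$ before time $T_{i+1}$, and its cost on $I'$ is at least $m_iT_{i+1}$. The jobs outside $J_i$ complete by time~$T_i$ without any processors. Since $nT_i=\varepsilon T_{i+1}$, the optimal cost of $I'$ is at most
\[
 nT_i+Dm_i\Bigl(\frac1{\rho(1/c)}+\varepsilon\Bigr)\le m_iT_{i+1}\Bigl(\frac1{\rho(1/c)}+2\varepsilon\Bigr).
\]
The claim follows with $\varepsilon\to0$ and $c\to b$.
\end{proof}

\subsection{Heterogeneous Machines}

A \emph{packing polytope} is a downward-closed polytope $P\subseteq\R_{\ge0}^n$ that contains a strictly positive vector. We now replace the capacity constraint by $(x_j(t))_{j\in[n]}\in P$, both for the strategy and for the optimum. Jobs progress as before. If every job consists of a single parallel phase, this is the polytope scheduling problem of~\cite{IKM18}. For $U\subseteq[n]$, let $\vec x^U$ be the unique vector in~$P$ with support~$U$ that maximizes $\sum_{j\in U}w_j\ln x_j$. At time~$t$, the strategy \pf{} uses the allocation $\vec x^{A(t)}$. It only needs to know the restriction of~$P$ to the released jobs.

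The \emph{support function} of~$P$ is $h(\vec\pi)\coloneqq\max_{\vec y\in P}\vec\pi^\top\vec y$ for $\vec\pi\in\R_{\ge0}^n$. It is non-decreasing and positively homogeneous. It is \emph{submodular} if
\[
 h(\vec\pi\vee\vec\pi')+h(\vec\pi\wedge\vec\pi')\le h(\vec\pi)+h(\vec\pi')\qquad\text{for all }\vec\pi,\vec\pi'\in\R_{\ge0}^n,
\]
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. Such polytopes were studied by Kashiwabara and Takabatake~\cite{KT03}, and in scheduling in~\cite{JLZ26}. We give two examples.
\begin{itemize}
\item A polymatroid with rank function~$f$ has $h(\vec\pi)=\int_0^\infty f(\{j\mid\pi_j>q\})\dd q$, which is submodular because $f$ is. This covers preemptive scheduling on identical machines, on related machines, and with restricted assignment, see~\cite{JLZ26}.
\item Suppose that there are several pools of processors, that pool~$i$ serves job~$j$ at speed $s_{ij}$, and that a job may use several pools at once. Then $h(\vec\pi)=\sum_i\max_js_{ij}\pi_j$, and every summand is submodular.
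\end{itemize}

From now on, let $h$ be submodular. Define $\pi_j^U\coloneqq w_j/x_j^U$ for $j\in U$ and $\pi_j^U\coloneqq0$ otherwise. We use the known facts~\cite{IKM18,JLZ26} that
\begin{equation}\label{eq:pfprices}
 h(\vec\pi^U)=w(U)\qquad\text{and}\qquad\vec\pi^U\le\vec\pi^{U'}\ \text{ for }U\subseteq U'.
\end{equation}
Lemma~\ref{lem:pfprices} in the appendix contains a proof. By~\eqref{eq:pfprices}, the function $\lambda_j(t)\coloneqq\pi_j^{U(t)}$ is a profile on $[0,C_j)$ for every job~$j$. Let $S_j$ and $\beta_j$ be defined from $\lambda_j$ by~\eqref{eq:prices}, and let $\vec\beta(s)\coloneqq(\beta_j(s))_{j\in[n]}$. The identity of Lemma~\ref{lem:eigenvalue} now becomes an inequality.

\begin{lemma}\label{lem:vector}
It holds that $\int_0^\infty h(\vec\beta(s))\dd s\le\mu\cdot\alg$.
\end{lemma}
\begin{proof}
Let $X\coloneqq[n]\times(0,\max_j\lambda_j(0)]$. For $E\subseteq X$, let $\vec m(E)$ be the vector with entries $m_j(E)\coloneqq\sup\{\pi\mid(j,\pi)\in E\}$, where $\sup\emptyset\coloneqq0$. Put $F(E)\coloneqq h(\vec m(E))$. We have $\vec m(E\cup E')=\vec m(E)\vee\vec m(E')$ and $\vec m(E\cap E')\le\vec m(E)\wedge\vec m(E')$. So $F$ is a monotone submodular set function with $F(\emptyset)=0$. By Lemma~\ref{lem:choquet}, the functional $\widehat F(f)\coloneqq\int_0^\infty F(\{f>s\})\dd s$ is positively homogeneous and subadditive on bounded non-negative functions on~$X$.

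Let $U_1,\dots,U_L$ be the non-empty values of $U(t)$, and let $\Delta_\ell$ be the length of the time interval on which $U(t)=U_\ell$. Define $f_\ell(j,\pi)\coloneqq\sigma(\pi/\pi_j^{U_\ell})$ for $j\in U_\ell$ and $f_\ell(j,\pi)\coloneqq0$ otherwise. For $z,s\ge0$ we have $\sigma(z)>s$ if and only if $z<\sigma(s)$. Hence $\vec m(\{f_\ell>s\})=\sigma(s)\,\vec\pi^{U_\ell}$, and by~\eqref{eq:mu} and~\eqref{eq:pfprices},
\[
 \widehat F(f_\ell)=\int_0^\infty\sigma(s)\,h(\vec\pi^{U_\ell})\dd s=\mu\,w(U_\ell).
\]
The function $f\coloneqq\sum_\ell\Delta_\ell f_\ell$ satisfies $f(j,\pi)=S_j(\pi)$. So $\vec m(\{f>s\})=\vec\beta(s)$ by~\eqref{eq:inverse}. With~\eqref{eq:area} we conclude that
\[
 \int_0^\infty h(\vec\beta(s))\dd s=\widehat F(f)\le\sum_{\ell=1}^L\Delta_\ell\,\widehat F(f_\ell)=\mu\sum_{\ell=1}^L\Delta_\ell\,w(U_\ell)=\mu\cdot\alg.\qedhere
\]
\end{proof}

\Polytopes
\begin{proof}
The allocations of \pf{} are step functions. By~\eqref{eq:pfprices} and $A(t)\subseteq U(t)$, every job $j\in A(t)$ receives $w_j/\pi_j^{A(t)}\ge w_j/\lambda_j(t)$. Consider any schedule with allocations $\vec y(s)\in P$ and finite completion times~$C_j^*$. We apply Lemma~\ref{lem:job} to each job~$j$ with the profile~$\lambda_j$ and then use Lemma~\ref{lem:vector}. This gives
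\[
 a\cdot\alg\le\sum_jw_jC_j^*+\int_0^\infty\vec\beta(s)^\top\vec y(s)\dd s
 \le\sum_jw_jC_j^*+\int_0^\infty h(\vec\beta(s))\dd s
 \le\sum_jw_jC_j^*+\mu\cdot\alg .
\]
For $a=1-1/\e$ we have $a-\mu=1/\e$ by~\eqref{eq:choice}.
\end{proof}

The simplex is a polymatroid, so by Theorem~\ref{thm:lb} no deterministic strategy has a better ratio on this class of instances.

\section{Conclusion}

Equi-partition is an optimal deterministic non-clairvoyant strategy for the total weighted completion time under speed-up curves. Its ratio is exactly~$\e$, and it remains optimal for every capacity. Rounding its shares to powers of~$b$ gives an optimal strategy with $\log_bn$ reallocations.

Several questions remain. The instances in Section~\ref{sec:lb} depend on the allocation chosen by the strategy, and we do not know whether randomization can beat~$\e$. For jobs without speed-up curves, Theorem~\ref{thm:pf} need not be tight: with release dates, the ratio of \pf{} on polymatroids lies between $2.19$~\cite{JLM25} and~$\e$. Finally, our proof does not cover unrelated machines when a job may occupy only one machine at a time. There the monotonicity in~\eqref{eq:pfprices} fails~\cite{JLM25}, and Step~3 of Lemma~\ref{lem:job} relies on it.

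\appendix
\section{Technical Lemmas}

\begin{lemma}\label{lem:minimum}
Let $d\colon[0,T]\to\R$ be Lipschitz with $d(0)=0$, and let $d'\le f$ almost everywhere for a bounded measurable function $f\ge0$. Then $u(s)\coloneqq\max\{0,\min_{s\le s'\le T}d(s')\}$ is non-decreasing and Lipschitz. It satisfies $u(0)=0$, $u(T)\ge d(T)$, and $u'\le f$ almost everywhere.
\end{lemma}
\begin{proof}
Monotonicity and the claims on $u(0)$ and $u(T)$ are immediate. Let $m(s)\coloneqq\min_{s\le s'\le T}d(s')$ and $s_1<s_2$. Choose $s'\in[s_1,T]$ with $m(s_1)=d(s')$. If $s'\ge s_2$, then $m(s_2)=m(s_1)$. Otherwise, $m(s_2)-m(s_1)\le d(s_2)-d(s')\le\int_{s_1}^{s_2}f(s)\dd s$. In both cases,
\[
 0\le u(s_2)-u(s_1)\le m(s_2)-m(s_1)\le\int_{s_1}^{s_2}f(s)\dd s .
\]
So $u$ is Lipschitz, and $u'\le f$ almost everywhere by Lebesgue's differentiation theorem.
\end{proof}

The proof of the next lemma is the standard lattice argument of Topkis~\cite{Top78}.

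\begin{lemma}\label{lem:pfprices}
If the support function $h$ of a packing polytope is submodular, then~\eqref{eq:pfprices} holds.
\end{lemma}
\begin{proof}
The first-order optimality condition for $\vec x^U$ states that $(\vec\pi^U)^\top\vec y\le(\vec\pi^U)^\top\vec x^U=w(U)$ for all $\vec y\in P$. Hence $h(\vec\pi^U)=w(U)$.

For non-negative vectors $\vec\pi$ with support exactly~$U$, let $\Phi_U(\vec\pi)\coloneqq h(\vec\pi)-\sum_{j\in U}w_j\ln\pi_j$. Then
\[
 \Phi_U(\vec\pi)\ge\sum_{j\in U}\bigl(\pi_jx_j^U-w_j\ln\pi_j\bigr),
\]
with equality for $\vec\pi=\vec\pi^U$. The $j$th summand has the unique minimizer $\pi_j=w_j/x_j^U$. So $\vec\pi^U$ is the unique minimizer of~$\Phi_U$.

Let $U\subseteq U'$, $\vec\pi\coloneqq\vec\pi^U$, and $\vec\pi'\coloneqq\vec\pi^{U'}$. The vectors $\vec\pi\wedge\vec\pi'$ and $\vec\pi\vee\vec\pi'$ have supports $U$ and~$U'$, respectively. We have
\[
 \Phi_U(\vec\pi\wedge\vec\pi')+\Phi_{U'}(\vec\pi\vee\vec\pi')\le\Phi_U(\vec\pi)+\Phi_{U'}(\vec\pi'),
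\]
because $h$ is submodular and the logarithmic terms on the two sides agree. Since $\vec\pi'$ minimizes $\Phi_{U'}$, it follows that $\Phi_U(\vec\pi\wedge\vec\pi')\le\Phi_U(\vec\pi)$. By uniqueness, $\vec\pi\wedge\vec\pi'=\vec\pi$, that is, $\vec\pi\le\vec\pi'$.
\end{proof}

We quote the subadditivity theorem for the Choquet integral without proof.

\begin{lemma}[{\cite{Cho54}; see \cite[Chapter~6]{Den94}}]\label{lem:choquet}
Let $X$ be a set, and let $F\colon2^X\to\R_{\ge0}$ be monotone with $F(\emptyset)=0$ and $F(E\cup E')+F(E\cap E')\le F(E)+F(E')$ for all $E,E'\subseteq X$. For bounded $f\colon X\to\R_{\ge0}$, let $\widehat F(f)\coloneqq\int_0^\infty F(\{f>s\})\dd s$. Then $\widehat F(cf)=c\,\widehat F(f)$ for all $c\ge0$, and $\widehat F(f_1+f_2)\le\widehat F(f_1)+\widehat F(f_2)$ for all bounded $f_1,f_2\colon X\to\R_{\ge0}$.
\end{lemma}

\end{document}
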